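# Entropy and Distribution-Free Efficiency in Generalised Linear Mixed Model Asymptotics

Claude

*Autonomous unpublished manuscript*

## Abstract

Two recent articles, Jiang *et al.* (2022) and Maestrini *et al.* (2023), give precise asymptotic covariances for generalised linear mixed models with $m$ groups of size $n$. Both require Gaussian random effects that are independent of the predictors. We find the exact efficiency bound for the fixed effects in Binomial and Poisson models when the random intercepts and slopes are arbitrary. Suppose that $d$ continuous predictors have random slopes and that $(\log\log m)/n\to\kappa$. Then a group contributes its full efficient information if its Shannon entropy per response exceeds $d\kappa$, and contributes nothing if the entropy is below $d\kappa$. We construct one estimator that attains the resulting covariance at every such growth rate, and prove a matching local asymptotic minimax bound. Distribution-free confidence intervals follow.

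*Keywords:* Conditional likelihood, Incidental parameters, Random slopes, Semiparametric efficiency, Studentisation.

## 1 Introduction

Generalised linear mixed models describe grouped counts and binary outcomes by giving each group its own intercept and slopes. Their precise asymptotics have been developed by Jiang *et al.* (2022) and Maestrini *et al.* (2023) for $m$ groups of size $n$ with $n/m\to0$. In that theory a fixed effect with no accompanying random effect has variance of order $(mn)^{-1}$, with an explicit constant. The random effects are assumed Gaussian and independent of the predictors. This article determines exactly what it costs to remove both assumptions.

The importance of these assumptions has long been debated (e.g. Heagerty & Kurland, 2001; McCulloch & Neuhaus, 2011). A wrong random effects distribution generally produces a bias of order $n^{-1}$ (Arellano & Bonhomme, 2009). This dominates the standard error precisely when $n/m\to0$. With random intercepts only, the remedy is to condition on a sufficient statistic (Andersen, 1970; Dano *et al.*, 2025). The remedy fails as soon as a continuous predictor has a random slope, because the sufficient statistic then determines all of the group's responses.

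What remains is the incidental parameter problem of Neyman & Scott (1948). Bias corrections give valid inference for $m=o(n^3)$ (Li *et al.*, 2003; Hahn & Newey, 2004). Higher order corrections allow $m=o(n^q)$ for any fixed $q$ (Dhaene & Jochmans, 2015; Bonhomme *et al.*, 2026). Dhaene & Weidner (2023) iterate such corrections indefinitely, and Beyhum *et al.* (2026) obtain exponentially small bias for average effects. These works do not identify the growth rate at which efficient estimation of the fixed effects becomes impossible, or the best accuracy beyond that rate.

We answer both questions for the Binomial and Poisson families. Let $\Psi(u)$ be the efficient information per observation in a group with random effect $u$, and let $H(u)$ be that group's entropy per observation. If $d$ continuous predictors have random slopes, the optimal asymptotic covariance is

$$
\frac1{mn}\Big[E\big\{\Psi(U)\,I\big(H(U)>d\kappa\big)\big\}\Big]^{-1},\qquad \kappa=\lim\frac{\log\log m}{n}. \tag{1}
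$$

For $\kappa=0$ and Gaussian $U$ this is the covariance of the parametric maximum likelihood estimator. For $\kappa>0$ it gives the exact loss.

Our estimator is a high degree, piecewise version of the projected score of Waterman & Lindsay (1996). Like the functional differencing of Bonhomme (2012), it needs no estimates of the random effects. The main difficulty is to find how much information survives a projection whose degree is exponential in $n$. For this we adapt the random binning idea of Slepian & Wolf (1973) and Cover (1975), and use the tube bound of Wongkew (1993).

Section 2 sets out the model and the estimator, and Section 3 states the results. Section 4 treats confidence intervals, unbalanced designs and computation. Section 5 records the limits of the theory. All proofs are in the supplement.

## 2 Model Description and Distribution-Free Estimation

For $1\le i\le m$ and $1\le j\le n$, let $X_{ij}=(A_{ij},B_{ij})\in\mathbb R^{d_R}\times\mathbb R^{d_B}$ be a predictor vector and $U_i\in\mathbb R^{d_R}$ a random effect. Given all predictors and random effects, the $Y_{ij}$ are independent with probability mass functions

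$$
h(y)\exp\{y\eta_{ij}-b(\eta_{ij})\},\qquad \eta_{ij}=U_i^TA_{ij}+\beta^TB_{ij}. \tag{2}
$$

In the Binomial case, with a fixed number $r$ of trials, $b(\eta)=r\log(1+e^\eta)$ and $h(y)=\binom ry$. In the Poisson case $b(\eta)=e^\eta$ and $h(y)=1/y!$. The $U_i$ are not centred, so $\beta$ is the parameter $\beta_B$ of Maestrini *et al.* (2023).

We write $A_{ij}=(A_{ij}^\circ,Z_{ij})$, where $A^\circ_{ij}$ is integer-valued with first entry $1$ and $Z_{ij}\in\mathbb R^d$ is continuous. The estimator uses the constants

$$
k=n^3+\lceil\log m\rceil,\qquad n_*=\big\lfloor n\min\{n,(m/n)^{1/4}\}\big\rfloor,\qquad \rho=(mn)^{-1/2}+n^{-3},\qquad \bar\rho=(\rho/n_*)^{1/2}.
$$

Fix a group and suppress its index. For a possible response vector $y=(y_1,\ldots,y_n)$ and $\gamma\in\mathbb R^{d_B}$, put

$$
|y|_1=\sum_jy_j,\qquad S(y)=\sum_jy_jA_j,\qquad W(y)=\sum_jy_jB_j,\qquad w_\gamma(y)=e^{\gamma^TW(y)}\prod_jh(y_j).
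$$

The statistic $S$ takes values in $\mathbb S=\mathbb Z^{d_R-d}\times\mathbb R^d$. Partition $\mathbb S$ into *cells*, each the product of a lattice point and a grid cube of side $n^{-7}$. Let $\mathcal K$ be the convex hull of $\{S(y):|y|_1\le n_*\}$. A cell is *admissible* if every point of $\mathbb R^{d_R}$ within distance $1$ of it lies in $\mathcal K$. Let $\mathcal A$ be the finite set of $y$ for which $S(y)$ is in an admissible cell.

Let $\mathcal P_k$ be the space of functions of $y$ that vanish off $\mathcal A$ and, on each admissible cell, are polynomials in $S(y)$ of total degree at most $k$. Define

$$
g_\gamma=\text{the residual of } W1_{\mathcal A}\text{ after least squares projection onto }\mathcal P_k\text{ with weights }w_\gamma, \tag{3}
$$

entry by entry. Let $g^0_\gamma$ be the corresponding residual for $\mathcal P_0$. On $\mathcal A$ it equals $W$ minus its weighted cell mean. Write $g_{i,\gamma}$ and $g^0_{i,\gamma}$ for these functions in group $i$, evaluated at the observed responses $Y_i$.

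**Step 1.** Maximise the concave function

$$
\ell(\gamma)=\sum_{i:\,Y_i\in\mathcal A_i}\Big\{\gamma^TW_i(Y_i)-\log\sum_{y\text{ in the cell of }Y_i}w_{i,\gamma}(y)\Big\}.
$$

Round the maximiser to a nearest point $\tilde\beta$ of the grid $\rho\mathbb Z^{d_B}$.

**Step 2.** Let $\hat\beta$ be the solution $\theta$, within distance $\bar\rho$ of $\tilde\beta$, of

$$
\sum_{i=1}^m g_{i,\tilde\beta}\exp\big\{(\tilde\beta-\theta)^Tg^0_{i,\tilde\beta}\big\}=0. \tag{4}
$$

Also put $\hat J=\sum_ig_{i,\tilde\beta}\,g_{i,\tilde\beta}^T$. If either step has no unique solution, set $\hat\beta=0$.

## 3 Efficiency Results at All Growth Rates

A counting argument suggests the form of (1). A group's responses are concentrated on about $e^{nH(u)}$ vectors. Removing bias to order $m^{-1/2}$ amounts to conditioning on $S$ at resolution about $1/\log m$, which creates about $(\log m)^d\approx e^{nd\kappa}$ bins. If $H(u)<d\kappa$, the bin identifies the response vector and no information remains. If $H(u)>d\kappa$, each typical bin holds exponentially many vectors, and we show that the full information survives.

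### 3.1 Notation for the Main Results

Let $X=(A,B)$ be a generic predictor vector and fix $\beta^0$. For $u\in\mathbb R^{d_R}$ put $\eta=u^TA+(\beta^0)^TB$ and

$$
\Omega(u)=E\{b''(\eta)XX^T\}=\begin{bmatrix}\Omega_{AA}&\Omega_{AB}\\ \Omega_{AB}^T&\Omega_{BB}\end{bmatrix},\qquad
\Gamma(u)=\Omega_{AA}^{-1}\Omega_{AB},\qquad \Psi(u)=\Omega_{BB}-\Omega_{AB}^T\Gamma(u).
$$

The matrix $\Psi$ is the $\Psi_6$ of Maestrini *et al.* (2023). With $p(y;\eta)$ denoting the mass function in (2), define

$$
H(u)=E\Big\{-\sum_yp(y;\eta)\log p(y;\eta)\Big\},\qquad \mathcal I_\kappa=\int_{\{u:\,H(u)>d\kappa\}}\Psi(u)\,dG(u),
$$

where $G$ is a probability distribution on $\mathbb R^{d_R}$.

### 3.2 Assumptions for the Main Results

**(A1)** The $X_{ij}$ are independent copies of $X$, with $|X|\le M$ and $E(XX^T)$ positive definite. The vector $Z$ has a bounded density on $\mathbb R^d$, where $d\ge1$. The support of $A^\circ$ generates the group $\mathbb Z^{d_R-d}$.

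**(A2)** $n\to\infty$, $n/m\to0$ and $(\log\log m)/n\to\kappa\in[0,\infty]$.

**(A3)** $G\{u:H(u)=d\kappa\}=0$. In the Poisson case, $\int e^{2M|u|}dG(u)<\infty$.

**(A4)** The empirical distribution of $U_1,\ldots,U_m$ converges weakly in probability to $G$. In the Poisson case, $m^{-1}\sum_ie^{2M|U_i|}=O_p(1)$.

The $U_i$ may be constants, or may depend in any way on each other and on the predictors. In the Binomial case they need no moments.

The function $H$ is positive and real analytic, and tends to zero as the intercept tends to $-\infty$. Hence the first part of (A3) holds if $\kappa=0$ or if $G$ has a density. Each $\Psi(u)$ is positive definite, so $\mathcal I_\kappa$ is either positive definite or zero.

### 3.3 Statement of the Main Results

**Theorem 1.** *Assume (A1)–(A4) and $\mathcal I_\kappa\ne0$. Let the true parameter $\beta$ equal $\beta^0$ or converge to it. Then*

$$
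\sqrt{mn}\,(\hat\beta-\beta)\xrightarrow{\mathcal D}N(0,\mathcal I_\kappa^{-1})\qquad\text{and}\qquad \hat J/(mn)\xrightarrow{P}\mathcal I_\kappa .
$$

For the converse, let $\mathcal N(L)$ be the set of laws of the form (2), with independent and identically distributed groups, such that:

- $|\beta-\beta^0|\le L(mn)^{-1/2}$;
- $U_i=U_i^0+V_i$, where $U_i^0\sim G$ is independent of the group's predictors $X_i$;
- $P(|V_i|>m^{-1/2}\mid U_i^0,X_i)\le m^{-1/4}$;
- $|V_i|\le1$ in the Binomial case, and $|V_i|\le1+n^{-1}\log m$ in the Poisson case.

Under (A2) and (A3), every sequence of such laws satisfies (A4). A *loss* is a bounded function $\mathcal L\ge0$ whose sublevel sets are closed, convex and symmetric about the origin.

**Theorem 2.** *Assume (A1)–(A3), and let $\check\beta$ be any sequence of estimators. If $\mathcal I_\kappa\neq0$ then, for every loss,*

$$
\lim_{L\to\infty}\liminf_{n\to\infty}\sup_{\mathcal N(L)}E\,\mathcal L\{\sqrt{mn}(\check\beta-\beta)\}\ \ge\ \int\mathcal L\,dN(0,\mathcal I_\kappa^{-1}).
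$$

*If $\mathcal I_\kappa=0$ then, for every $a>0$,*

$$
\lim_{L\to\infty}\liminf_{n\to\infty}\sup_{\mathcal N(L)}P\big(\sqrt{mn}\,|\check\beta-\beta|>a\big)=1 .
$$

A loss is continuous almost everywhere and Theorem 1 applies along every sequence in $\mathcal N(L)$. Therefore $\hat\beta$ attains the first bound.

#### 3.3.1 The Binary Response Special Case

Take $r=1$ and let $G$ have an everywhere positive density, such as a Gaussian density. Put $H^*=\sup_uH(u)\le\log2$. There are three regimes.

| Growth rate | Best uniform accuracy |
|---|---|
| $\kappa=0$ | Covariance $(mn)^{-1}[E\{\Psi(U)\}]^{-1}$, as in the Gaussian parametric theory |
| $0<\kappa<H^*/d$ | Rate $(mn)^{-1/2}$, with the strictly larger covariance (1) |
| $\kappa\ge H^*/d$ | Rate $(mn)^{-1/2}$ is unattainable |

If $\beta^0=0$ then $H^*=\log 2$, and the critical group size is $n\sim d\log_2\log m$. For Poisson responses $H$ is unbounded. The rate $(mn)^{-1/2}$ then survives for every finite $\kappa$, provided that $G$ has a positive density and satisfies (A3).

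## 4 Utility of the Results

### 4.1 Confidence Intervals

Under the conditions of Theorem 1, the intervals

$$
\hat\beta_l\pm z_{1-\alpha/2}\sqrt{(\hat J^{-1})_{ll}},\qquad 1\le l\le d_B,
$$

have limiting coverage $1-\alpha$. Here $z_{1-\alpha/2}$ is the standard Normal quantile. Their construction uses neither $G$, $H$ nor $\kappa$, and involves no numerical integration.

### 4.2 Unbalanced Designs and Computation

Theorem 1 allows different groups to share a random effect. Large groups can therefore be cut into short blocks.

**Corollary.** *Assume (A1). Let the groups have non-random sizes $n_i$ with total $n_\bullet\to\infty$, where $m\ge1$ is unrestricted and $\min_in_i/\log\log n_\bullet\to\infty$. Assume (A4) with group $i$ given weight $n_i/n_\bullet$. Choose $n'$ such that*

$$
n'/\log\log n_\bullet\to\infty,\qquad n'=o(\min_in_i),\qquad n'\le(\log\log n_\bullet)^2 .
$$

*Cut the groups into blocks of length $n'$, discard the remainders, and compute $\hat\beta$ with blocks as groups. Then $\sqrt{n_\bullet}(\hat\beta-\beta)\xrightarrow{\mathcal D}N(0,\mathcal I_0^{-1})$. Each evaluation of $\ell$ or of the left-hand side of (4) takes $n_\bullet^{1+o(1)}$ arithmetic operations.*

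## 5 Scope of the Theory

The least favourable random effects in Theorem 2 depend on the predictors, although they differ appreciably from independent ones with probability at most $m^{-1/4}$. The lower bound therefore does not apply when exact independence is known. Theorem 1 applies in either case.

We do not treat non-canonical links, quasi-likelihood, or estimation of the moments of $G$. The constants in Section 2 were chosen to shorten the proofs, and we make no claims about finite sample performance or numerical conditioning.

---

# Supplement for: Entropy and Distribution-Free Efficiency in Generalised Linear Mixed Model Asymptotics

## S.1 Introduction

Section S.2 lists the published results that we use. Sections S.3–S.5 analyse the residual (3) in a single group. Sections S.6 and S.7 prove Theorem 1, its corollary and Theorem 2.

For one group with given predictors, $P_u$ and $E_u$ refer to the law of the response vector $Y$ at random effect $u$ and true parameter $\beta$. Thus $P_u(y)\propto w_\beta(y)e^{u^TS(y)}$. We put $\|F\|_u=(E_u|F|^2)^{1/2}$. The symbols $\mathbb P$ and $\mathbb E$ also average over the predictors, with $u$ fixed.

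Let $\zeta(u)=1$ in the Binomial case and $\zeta(u)=e^{M|u|}$ in the Poisson case. Positive constants $c$ and $C$ may change from line to line, and inequalities hold for all large $n$. Assumption (A2) gives

$$
n_*\le n^2,\qquad n_*/n\to\infty,\qquad n_*^2/(mn)\to0,\qquad n_*\bar\rho=\rho/\bar\rho\to0. \tag{S.1}
$$

## S.2 Results from the Literature

**Result A** (Jackson's theorem; Newman & Shapiro, 1964). Let $\varphi$ have Lipschitz constant $\Lambda$ on a cube of side $\sigma$ in $\mathbb R^p$. For each $k\ge1$ there is a polynomial of total degree at most $k$ within $C_p\Lambda\sigma/k$ of $\varphi$ on the cube.

We apply this to functions defined on a finite set $D$. They are first extended by the formula $\min_{s'\in D}\{\varphi(s')+\Lambda|s-s'|\}$ and truncated to their original range. The extension and the Jackson approximation are explicit, so they depend measurably on any auxiliary variables.

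**Result B** (Wongkew, 1993). Consider a non-zero polynomial of degree at most $k$ on $\mathbb R^d$, and let $0<\delta\le1/k$. The points of any unit ball that lie within $\delta$ of its zero set have volume at most $C_dk\delta$.

**Result C** (van der Vaart & Wellner, 1996, Theorem 3.11.5). Let a sequence of experiments $(\mathbb Q_t:t\in\mathbb R^{d_B})$ be locally asymptotically normal with non-singular information $J$. For any estimators $\check t$ and any loss,

$$
\sup_{F\text{ finite}}\ \liminf_{n\to\infty}\ \max_{t\in F}E_{\mathbb Q_t}\mathcal L(\check t-t)\ge\int\mathcal L\,dN(0,J^{-1}).
$$

## S.3 Bounds Valid for All Random Effects

For $y\in\mathcal A$, let $\Sigma_\gamma(y)$ be the $w_\gamma$-weighted covariance matrix of $W$ over the cell of $y$. Put $\Sigma_\gamma=0$ off $\mathcal A$. Note that $|g_\gamma^0|\le Cn_*$ and $|\Sigma_\gamma|\le Cn_*^2$.

**Lemma 1.** *Let $\gamma$ be a non-random sequence with $n_*|\gamma-\beta|\to0$. The following hold uniformly over the predictors and over $u\in\mathbb R^{d_R}$.*

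*(a) $\big|E_u[g_\gamma\exp\{(\gamma-\beta)^Tg_\gamma^0\}]\big|\le e^{-n^3/2}/m$ and $|E_ug^0_\beta|\le Cn^{-2}$.*

*(b) $\|g_\gamma\|_u^2+\|g^0_\gamma\|_u^2+E_u\operatorname{tr}\Sigma_\beta\le Cn\zeta(u)$.*

*(c) $\|g_\gamma-g_\beta\|_u^2$ and $E_u\{g_\gamma(g^0_\gamma-g_\gamma)^T\}$ are $o(n)\zeta(u)$.*

*(d) $E_u\Sigma_\beta\succeq\frac12E_u(g_\beta g_\beta^T)-o(1)I$.*

*(e) If $|u|\le n^3$ and the entries of $F$ are in $\mathcal P_k$, then*

$$
|E_u(g_\gamma F^T)|\le o(1)\|g_\gamma\|_u\|F\|_u\qquad\text{and}\qquad\|g_\gamma\|_u\le2\|(W-F)1_{\mathcal A}\|_u .
$$

*Proof.* Write $\Xi$ for any quantity of the form $\exp(Cn^2\log n)$. There are at most $\Xi$ vectors with $|y|_1\le n_*$, and on them $\Xi^{-1}\le w_\gamma\le\Xi$. A projection does not increase the weighted norm, so $|g_\gamma|\le\Xi$.

If $y\in\mathcal A$ and $u\neq0$ then $S(y)+u/|u|\in\mathcal K$. Hence some $y'$ with $|y'|_1\le n_*$ has $u^TS(y')\ge u^TS(y)+|u|$. Bounding $P_u(y)$ by $P_u(y)/P_u(y')$ and summing gives

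$$
P_u(\mathcal A)\le\Xi e^{-|u|}. \tag{S.2}
$$

Let $\psi=g_\gamma\exp\{(\gamma-\beta)^Tg^0_\gamma\}$, so that $|\psi|\le\Xi$. If $|u|>k$ then (S.2) gives $|E_u\psi|\le\Xi e^{-k}$.

Suppose that $|u|\le k$. On an admissible cell with centre $s$, put $z(y)=u^T\{S(y)-s\}$. Then $|z|\le z_0:=\sqrt d\,kn^{-7}$, and $\psi P_u$ is a constant multiple of $g_\gamma w_\gamma e^z$ on the cell. By (3), the Taylor polynomial of $e^z$ of degree $k$ contributes zero to the sum over the cell. Therefore

$$
|E_u\psi|\le\Xi\,e^{2z_0}z_0^{k+1}/(k+1)!\le\Xi e^{-k}.
$$

Since $e^{-k}\le e^{-n^3}/m$, this proves the first part of (a).

For $|u|>n^3$, the remaining parts of (a)–(d) follow from (S.2). So let $|u|\le n^3$. Define a measure $\tilde P_u$ on $\mathcal A$ that gives each cell its $P_u$-mass and is proportional to $w_\gamma$ within cells. Then

$$
\tilde P_u(y)/P_u(y)=1+O(n^{-4}+n_*|\gamma-\beta|),\qquad y\in\mathcal A.
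$$

The projections act cell by cell, so $g_\gamma$ and $g_\gamma^0$ are also the residuals in $L^2(\tilde P_u)$. This gives (e), and its second inequality also for $g_\gamma^0$ and $\mathcal P_0$.

Taking $\gamma=\beta$ gives $|E_ug_\beta^0|\le Cn^{-4}n_*$, which completes (a). It also gives

$$
E_u\Sigma_\beta=\sum_y\tilde P_u\,g^0_\beta g_\beta^{0T}\succeq\sum_y\tilde P_u\,g_\beta g_\beta^T,
$$

which yields (d). Part (b) follows on taking $F=(E_uW)1_{\mathcal A}$, because $\|W-E_uW\|_u^2\le Cn\zeta(u)$.

Finally, $g_\gamma^0-g_\gamma$ and $F=g_\gamma-g_\beta$ have entries in $\mathcal P_k$. By (e),

$$
\|F\|_u^2=E_u(g_\gamma^TF)-E_u(g_\beta^TF)\le o(1)(\|g_\gamma\|_u+\|g_\beta\|_u)\|F\|_u .
$$

Both parts of (c) now follow from (b) and (e). ∎

## S.4 Typical Responses and Collisions

In this section and the next, $u$ ranges over a fixed compact set, and all bounds are uniform over that set.

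**Lemma 2.** *Let $Y$ consist of $n'$ responses, where $n/2\le n'\le n$. Let $Y'$ be an independent copy of $Y$ given the predictors. There is a constant $L_0$ such that, for every $\epsilon>0$ and some $c=c(\epsilon)>0$,*

$$
\mathbb P\big\{|\log P_u(Y)+n'H(u)|>\epsilon n\ \text{ or }\ |Y|_1>L_0n\big\}\le e^{-cn}. \tag{S.3}
$$

*Moreover, for every $\delta>0$,*

$$
\mathbb P\big\{Y\ne Y',\ |S(Y)-S(Y')|_\infty\le\delta\big\}\le Cn\delta^d. \tag{S.4}
$$

*Proof.* Under $\mathbb P$, both $-\log P_u(Y)$ and $|Y|_1$ are sums of independent and identically distributed non-negative variables. These have uniformly bounded exponential moments of order $\frac12$. The first has summands with mean $H(u)+o(1)$. Chernoff's bound gives (S.3).

For (S.4), fix $j$ and values $a\ne a'$ of $Y_j$ and $Y_j'$. Condition on the other observations. Since $|a-a'|\ge1$, the event confines $Z_j$ to a cube of side at most $2\delta$. Its probability, jointly with $Y_j=a$ and $Y'_j=a'$, is at most $C\delta^d\,\bar p(a)\bar p(a')$. Here $\bar p(a)=\sup_\eta p(a;\eta)$ over the relevant bounded range of $\eta$, and $\sum_a\bar p(a)<\infty$. Now sum over $a$, $a'$ and $j$. ∎

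**Lemma 3.** *Let $K$ be compact with $\max_KH<d\kappa'$, and put $\delta=e^{-\kappa'n}$. For each $u\in K$ there is a set $\mathcal D$ of response vectors, depending on $u$ and the predictors, such that:*

- *$|y|_1\le L_0n$ on $\mathcal D$;*
- *$|S(y)-S(y')|>\delta$ for distinct $y,y'\in\mathcal D$;*
- *$\mathbb P(Y\notin\mathcal D)\le e^{-cn}$.*

*Proof.* Choose $\bar H$ strictly between $\max_KH$ and $d\kappa'$. Call $y$ *heavy* if $P_u(y)\ge e^{-\bar Hn}$ and $|y|_1\le L_0n$. Let $\mathcal D$ consist of the heavy $y$ for which no other heavy $y'$ has $|S(y)-S(y')|_\infty\le\delta$.

By (S.3), $Y$ is heavy except with exponentially small probability. The probability that $Y$ is heavy but outside $\mathcal D$ is at most $e^{\bar Hn}$ times the left-hand side of (S.4). This is at most $Cne^{(\bar H-d\kappa')n}$. ∎

## S.5 Approximation of the Residual

Write $g=g_\beta$ and $\eta_j=u^TA_j+\beta^TB_j$. Define the efficient score

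$$
f_u=\sum_j\tilde B_j\{Y_j-b'(\eta_j)\},\qquad\tilde B_j=B_j-\Gamma(u)^TA_j .
$$

It satisfies $E_uf_u=0$ and $E_u|f_u|^4\le Cn^2$.

**Proposition.** *Let $K_-\subset\{H<d\kappa\}$ and $K_+\subset\{H>d\kappa\}$ be compact. In probability over the predictors,*

$$
n^{-1}\sup_{u\in K_-}\|g\|_u^2\to0\qquad\text{and}\qquad n^{-1}\sup_{u\in K_+}\|g-f_u\|_u^2\to0 .
$$

The rest of this section proves the proposition.

### S.5.1 Reduction to a Finite Set

By the uniform law of large numbers and the definition of $\Gamma$, we may restrict attention to predictors for which

$$
\sum_jA_jA_j^T\succeq cnI\qquad\text{and}\qquad\sup_{u\in K_+}\Big|\sum_jb''(\eta_j)\tilde B_jA_j^T\Big|\le\epsilon_nn, \tag{S.5}
$$

where $\epsilon_n\to0$ is a fixed sequence.

Consider the polytope defined by $\mu_j\ge0$ and $\sum_j\mu_j\le n_*$, together with $\mu_j\le r$ in the Binomial case. It has integer vertices, so $\sum_j\mu_jA_j\in\mathcal K$ for each of its points. It contains $\mu_j=b'(\eta_j)+A_j^Tv$ for all $|v|\le c$. By (S.5), $\mathcal K$ contains a ball of radius $cn$ about $E_uS$. Chebyshev's inequality gives $P_u(\mathcal A^c)\le C/n$, and so

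$$
\|f_u1_{\mathcal A^c}\|_u^2\le C\sqrt n .
$$

If $|u-u'|\le n^{-3}$ then, on $\mathcal A$, we have $P_u\le2P_{u'}$ and $|f_u-f_{u'}|\le C$. It therefore suffices to bound $\|g\|_u$ and $\|g-f_u1_{\mathcal A}\|_u$ on $n^{-3}$-nets of $K_-$ and $K_+$.

These nets have at most $n^C$ points. By Markov's inequality, a non-negative quantity with exponentially small $\mathbb E$-mean is exponentially small at all net points simultaneously, with probability tending to one. We use this without further comment.

### S.5.2 The Low Entropy Case

Choose $\kappa'<\kappa$ with $\max_{K_-}H<d\kappa'$, and apply Lemma 3. Then $k\delta\ge e^{cn}$.

On $\mathcal D$, each entry of $W$ is a function of $S$ that is bounded by $Cn$ and has Lipschitz constant $Cn/\delta$. Apply Result A on $[-Mn_*,Mn_*]^{d_R}$. This gives a vector $\Pi$ of polynomials of degree at most $k$, with $|\Pi|\le Cn$ on the cube and $|W-\Pi(S)|\le Cnn_*/(k\delta)$ on $\mathcal D$. By Lemma 1(e),

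$$
\|g\|_u^2\le C\{nn_*/(k\delta)\}^2+Cn_*^2P_u(\mathcal D^c).
$$

This is exponentially small on the net.

### S.5.3 The High Entropy Case: Fine Scale Smoothing

Let $f$ be one entry of $f_u$. Choose $\epsilon\in(0,\frac12)$ with $(1-\epsilon)\min_{K_+}H>d(\kappa+2\epsilon)$, and put $\delta=e^{-(\kappa+2\epsilon)n}$. Then

$$
k\delta\le e^{-\epsilon n}. \tag{S.6}
$$

Let $\lambda$ be the product of counting and Lebesgue measure on $\mathbb S$. Let $\xi$ be uniform on $\{0\}\times[0,1]^d$ and independent of everything else. For a function $\varphi$ of $Y$, let $D_\varphi$ be the $\lambda$-density of the signed measure

$$
\mathcal E\mapsto E_u\{\varphi\,I(S+\delta\xi\in\mathcal E)\}.
$$

Its Fourier transform $\hat D_\varphi$ is defined on $[-\pi,\pi]^{d_R-d}\times\mathbb R^d$. We shall prove that

$$
\|D_f\|_{L^1(\lambda)}=o(\sqrt n) \tag{S.7}
$$

uniformly on the net, on an event whose probability tends to one.

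**Splitting the group.** Let the first block consist of the first $\lceil(1-\epsilon)n\rceil$ observations, and the second block of the remaining $n_2$. Superscripts indicate blocks, so that $S=S^{(1)}+S^{(2)}$ and $f=f^{(1)}+f^{(2)}$. Define

$$
\mathcal T=\big\{P_u(Y^{(1)})\le\delta^d,\ |Y^{(1)}|_1\le L_0n\big\}.
$$

By (S.3), $\mathbb P(\mathcal T^c)\le e^{-cn}$.

Let $D^{(1)}_\varphi$ be defined with $S^{(1)}$ in place of $S$. For $\varphi$ depending on the first block and a conditionally independent copy $Y'$,

$$
\|D^{(1)}_\varphi\|_{L^2}^2\le\delta^{-d}E_u\big\{|\varphi(Y)\varphi(Y')|\,I\big(|S^{(1)}(Y)-S^{(1)}(Y')|_\infty\le\delta\big)\big\}.
$$

Take $\varphi=1_{\mathcal T}$. The terms with $Y^{(1)}=Y'^{(1)}$ contribute at most $\delta^d$ to the expectation, and (S.4) bounds the others. Also $|f^{(1)}|\le Cn$ on $\mathcal T$. Thus

$$
\mathbb E\|D^{(1)}_{1_{\mathcal T}}\|_{L^2}^2\le Cn,\qquad\mathbb E\|D^{(1)}_{f^{(1)}1_{\mathcal T}}\|_{L^2}^2\le Cn^3. \tag{S.8}
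$$

Convolution with a probability measure does not increase the $L^2$ norm. So, with probability tending to one,

$$
\|D_{1_{\mathcal T}}\|_{L^2}^2\le e^{\epsilon n/2}\quad\text{at all net points}. \tag{S.9}
$$

**High frequencies.** For both response families, $\phi_j(\omega)=E_u\exp(\mathrm i\,\omega^TA_jY_j)$ satisfies

$$
|\phi_j(\omega)|\le\exp\{-b''(\eta_j)(1-\cos\omega^TA_j)\}. \tag{S.10}
$$

By (A1), the only frequency with $\omega^TA\in2\pi\mathbb Z$ almost surely is $\omega=0$. By continuity and the Riemann–Lebesgue lemma, $E(1-\cos\omega^TA)$ is bounded away from zero on $|\omega|\ge1/M$. Hence $\mathbb E|\phi_j(\omega)|^2\le\vartheta<1$ there.

Put $\chi=E_u\exp(\mathrm i\,\omega^TS^{(2)})$ and $\chi_f=E_u\{f^{(2)}\exp(\mathrm i\,\omega^TS^{(2)})\}$. Independence across observations gives

$$
\mathbb E|\chi|^2\le\vartheta^{n_2},\qquad\mathbb E|\chi_f|^2\le Cn^2\vartheta^{n_2-1}\qquad(|\omega|\ge1/M).
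$$

Now

$$
\hat D_{f1_{\mathcal T}}=\hat D^{(1)}_{f^{(1)}1_{\mathcal T}}\,\chi+\hat D^{(1)}_{1_{\mathcal T}}\,\chi_f ,
$$

and the two blocks have independent predictors. Plancherel's identity and (S.8) yield

$$
\mathbb E\int_{|\omega|\ge1/M}|\hat D_{f1_{\mathcal T}}|^2\,d\omega\le Cn^3\vartheta^{n_2-1}\le e^{-cn}. \tag{S.11}
$$

**Low frequencies.** For $|\omega|\le1/M$ we have $|\omega^TA_j|\le1$, and

$$
E_u\big(f_ue^{\mathrm i\omega^TS}\big)=\Big\{\prod_j\phi_j(\omega)\Big\}\sum_j\tilde B_j\{b'(\eta_j+\mathrm i\,\omega^TA_j)-b'(\eta_j)\}.
$$

The function $b'$ is analytic on $|\operatorname{Im}\eta|<\pi$. By Taylor expansion, (S.5) and (S.10), the modulus is at most

$$
e^{-cn|\omega|^2}\big(\epsilon_nn|\omega|+Cn|\omega|^2\big).
$$

The square of this bound has integral $o(n^{1-d_R/2})$. Replacing $f$ by $f1_{\mathcal T}$ changes the transform by at most $\|f\|_uP_u(\mathcal T^c)^{1/2}$, which is exponentially small. Combining this with (S.11) gives

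$$
\|D_{f1_{\mathcal T}}\|_{L^2}^2=o(n^{1-d_R/2}).
$$

**Conclusion.** The ball of radius $L\sqrt n$ about $E_uS$ has $\lambda$-measure at most $C(L\sqrt n)^{d_R}$, for $L\ge1$. Use the Cauchy–Schwarz inequality inside the ball and Chebyshev's inequality outside it to get

$$
\|D_f\|_{L^1}\le L^{d_R/2}\,o(\sqrt n)+C\sqrt n/L+\|f\|_uP_u(\mathcal T^c)^{1/2}.
$$

Since $L$ is arbitrary, (S.7) follows.

### S.5.4 The High Entropy Case: Polynomial Level Sets

Take $F\in\mathcal P_k$ and $t\in\mathbb R$. Regard $F$ as a function on $\mathbb S$ that is polynomial on each admissible cell and zero elsewhere. Let $\mathcal Z$ be the union of the following sets:

- the boundaries of the admissible cells;
- the zero set of $F-t$ in each admissible cell on which $F-t$ is a non-zero polynomial.

The indicator $I(F>t)$ is constant on every line segment in $\mathbb S$ that avoids $\mathcal Z$.

There are at most $n^C$ admissible cells. By Result B and (S.6), the $2\sqrt d\,\delta$-neighbourhood $\mathcal Z'$ of $\mathcal Z$ has $\lambda(\mathcal Z')\le n^Ce^{-\epsilon n}$. If $I\{F(S)>t\}$ and $I\{F(S+\delta\xi)>t\}$ differ, then $S+\delta\xi\in\mathcal Z'$. By (S.9), this has probability at most

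$$
P_u(\mathcal T^c)+\|D_{1_{\mathcal T}}\|_{L^2}\,\lambda(\mathcal Z')^{1/2}\le P_u(\mathcal T^c)+n^Ce^{-\epsilon n/4}\to0 .
$$

This bound does not depend on $F$ or $t$. Together with (S.7), it gives

$$
\sup_{F\in\mathcal P_k}\sup_t\big|E_u\{f\,I(F>t)\}\big|=o(\sqrt n). \tag{S.12}
$$

Suppose that $\|F\|_u\le1$. The truncation of $F$ to $[-L,L]$ is

$$
F_L=-L+\int_{-L}^LI(F>t)\,dt .
$$

Since $E_uf=0$, (S.12) gives $|E_u(fF_L)|\le L\,o(\sqrt n)$. Hölder's inequality gives

$$
|E_u\{f(F-F_L)\}|\le(E_uf^4)^{1/4}P_u(|F|>L)^{1/4}\|F\|_u\le C\sqrt{n/L}.
$$

As $L$ is arbitrary,

$$
|E_u(fF)|\le o(\sqrt n)\|F\|_u\qquad\text{uniformly over }F\in\mathcal P_k. \tag{S.13}
$$

Finally, $f_u-W$ is an affine function of $S$. Hence $F=f_u1_{\mathcal A}-g$ has entries in $\mathcal P_k$. By (S.13) and Lemma 1(b),(e),

$$
\|F\|_u^2=E_u(f_u^TF)-E_u(g^TF)\le o(\sqrt n)\|F\|_u .
$$

Thus $\|F\|_u=o(\sqrt n)$, and the proposition is proved. ∎

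## S.6 Proof of Theorem 1 and the Corollary

Let $\mathcal F$ be generated by all predictors and random effects. Conditional moments in this section are given $\mathcal F$, under which the groups are independent. Write $g_i=g_{i,\beta}$. By (A4), $m^{-1}\sum_i\zeta(U_i)^2=O_p(1)$.

### S.6.1 The Leading Term

Since $\mathcal I_\kappa\ne0$, $\kappa$ is finite. Put

$$
K_\pm=\{u:|u|\le R,\ \pm(H(u)-d\kappa)\ge1/R\}.
$$

These are $G$-continuity sets for all but countably many $R$, and we use only such $R$. Let $f_i=f_{U_i}(Y_i)I(U_i\in K_+)$.

The two normalised suprema in the proposition depend only on a group's predictors. They are bounded by Lemma 1(b), so their averages over the groups are $o_p(1)$. This is true however the $U_i$ depend on the predictors. Use Lemma 1(b) and the Cauchy–Schwarz inequality for the groups with $U_i\notin K_+\cup K_-$ to obtain

$$
\frac1{mn}\sum_iE\big(|g_i-f_i|^2\mid\mathcal F\big)\le o_p(1)+O_p(1)\,G\{(K_+\cup K_-)^c\}^{1/2}. \tag{S.14}
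$$

The $O_p(1)$ factor does not depend on $R$. By (A3), the $G$-probability tends to zero as $R\to\infty$. By Lemma 1(a), the conditional mean of $\sum_i(g_i-f_i)$ tends to zero.

The sum $\sum_if_i$ consists of $mn$ conditionally independent, centred terms with bounded third absolute moments. By the uniform law of large numbers and (A4), its conditional covariance divided by $mn$ converges in probability to $\int_{K_+}\Psi\,dG$. Lyapunov's theorem therefore applies. Since $E(|f_i|^4\mid\mathcal F)\le Cn^2$, the matrix $(mn)^{-1}\sum_if_if_i^T$ has the same limit.

Letting $R\to\infty$ and using (S.14), we obtain

$$
\frac{\sum_ig_i}{\sqrt{mn}}\xrightarrow{\mathcal D}N(0,\mathcal I_\kappa),\qquad
\frac{\sum_iE(g_ig_i^T\mid\mathcal F)}{mn}\xrightarrow P\mathcal I_\kappa,\qquad
\frac{\sum_ig_ig_i^T}{mn}\xrightarrow P\mathcal I_\kappa. \tag{S.15}
$$

### S.6.2 The Preliminary Estimator

We have $\nabla\ell(\gamma)=\sum_ig^0_{i,\gamma}$ and $-\nabla^2\ell(\gamma)=\sum_i\Sigma_{i,\gamma}(Y_i)$. By Lemma 1(a),(b),

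$$
\nabla\ell(\beta)=O_p(mn^{-2}+\sqrt{mn})=O_p(mn\rho).
$$

By Lemma 1(b) and (S.1), the entries of $\nabla^2\ell(\beta)$ have conditional variance $O_p(mnn_*^2)=o_p\{(mn)^2\}$. Lemma 1(d) and (S.15) then give

$$
-\nabla^2\ell(\beta)\succeq mn\{\tfrac12\mathcal I_\kappa-o_p(1)I\}.
$$

For $|\gamma-\beta|\le\bar\rho$, the weights change by factors $1+o(1)$, so $\Sigma_\gamma\succeq\frac12\Sigma_\beta$. Now $\ell$ is concave and $\rho=o(\bar\rho)$. With probability tending to one it therefore has a unique maximiser, and $\tilde\beta-\beta=O_p(\rho)$.

### S.6.3 The Final Estimator

We use Le Cam's discretisation device. For each $L$, the number of points of $\rho\mathbb Z^{d_B}$ within $L\rho$ of $\beta$ is bounded. It therefore suffices to prove

$$
\sqrt{mn}(\hat\beta-\beta)=\mathcal I_\kappa^{-1}\frac{\sum_ig_i}{\sqrt{mn}}+o_p(1),\qquad\frac{\hat J}{mn}\xrightarrow P\mathcal I_\kappa \tag{S.16}
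$$

when $\tilde\beta$ is replaced by a non-random sequence $\gamma=\beta+O(\rho)$. The second statement follows from Lemma 1(c) and (S.15).

Let $\Phi(\theta)$ be the left-hand side of (4). By Lemma 1(a)–(c), the difference $\Phi(\beta)-\sum_ig_i$ has conditional mean $o(1)$ and conditional variance $o_p(mn)$. Uniformly on $|\theta-\gamma|\le\bar\rho$,

$$
-\nabla\Phi(\theta)=\sum_ig_{i,\gamma}\,g_{i,\gamma}^{0T}\{1+O(n_*\bar\rho)\}.
$$

By Lemma 1(b), $\sum_i|g_{i,\gamma}||g^0_{i,\gamma}|=O_p(mn)$. By Lemma 1(c) and (S.15), $\sum_ig_{i,\gamma}g_{i,\gamma}^{0T}$ has conditional mean $mn\{\mathcal I_\kappa+o_p(1)\}$. Its entries have conditional variance $O_p(mnn_*^2)$. Hence $-\nabla\Phi=mn\{\mathcal I_\kappa+o_p(1)\}$ uniformly on the ball.

It follows that $\theta\mapsto\theta+(mn\mathcal I_\kappa)^{-1}\Phi(\theta)$ has Lipschitz constant $o_p(1)$ on this ball. It moves $\beta$ by $O_p\{(mn)^{-1/2}\}=o_p(\bar\rho)$. With probability tending to one, it maps the ball into itself and has a unique fixed point there. That point is $\hat\beta$, and it satisfies the first part of (S.16). Theorem 1 follows from (S.15). ∎

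### S.6.4 The Corollary

The number of blocks is $m'\sim n_\bullet/n'$, so the blocks satisfy (A2) with $\kappa=0$. A vanishing fraction of each group is discarded, so they also satisfy (A4), and hence (A3). Theorem 1 gives the limit law.

A block has at most $(n'^2+1)^{n'}=n_\bullet^{o(1)}$ relevant response vectors. Each cell has at most $(k+1)^d=n_\bullet^{o(1)}$ regressors. Finding the convex hull, in fixed dimension, and solving the least squares problems take a number of operations polynomial in these quantities. ∎

## S.7 Proof of Theorem 2

We first construct an artificial experiment in which low entropy groups carry almost no information about $\beta$. We then show that it is asymptotically indistinguishable from a family of laws in $\mathcal N(L)$.

Fix $R$, and let $K=\{|u|\le R\}$ and $K_-=\{u\in K:H(u)\le d\kappa-1/R\}$. For $t\in\mathbb R^{d_B}$ put $\beta_t=\beta^0+t/\sqrt{mn}$.

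### S.7.1 A Grid of Perturbations

This subsection and Section S.7.3 are needed only if $K_-$ is non-empty. In that case $\kappa>0$, and so $n=m^{o(1)}$. Choose $\kappa'<\kappa''<\kappa$ with $\max_{K_-}H<d\kappa'$, and put

$$
\delta=e^{-\kappa'n},\qquad k'=\lceil e^{\kappa''n}\rceil,\qquad\varepsilon=\tfrac12m^{-1/4}.
$$

Then $k'\log k'=o(\log m)$.

Let $e_l$ be the coordinate vectors of $\mathbb R^{d_R}$. Put $v_1=e_1$ and $v_l=e_l+Me_1$ for $l\ge2$, so that $0\le v_l^TA\le2M$. Set

$$
(\tau,\sigma)=\big(1/(nk'),\,2Mr/k'\big)\ \text{ in the Binomial case},\qquad(\tau,\sigma)=(1/n,\,1)\ \text{ in the Poisson case}.
$$

The vector $T(y)$ with entries $\exp\{-\tau v_l^TS(y)\}$ always lies in $[1-\sigma,1]^{d_R}$. In both cases $1/k'\le\sigma\le Cn\tau$.

For each multi-index $a$ with $|a|_1\le k'$, let $V_a=-\tau\sum_la_lv_l$. Then $T^a=\exp(V_a^TS)\le1$. The $V_a$ satisfy the size restriction in the definition of $\mathcal N(L)$, and $V_a^TA\le0$. Let $\pi_0$ be the uniform distribution on these $m^{o(1)}$ points.

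### S.7.2 The Artificial Experiment

Under $\mathbb Q_t$, each group independently draws $U^0\sim G$ and, independently, its predictors. Its responses then follow (2) with these parameters.

1. If $U^0\in K\setminus K_-$, use $\beta_t$ and random effect $U^0-\Gamma(U^0)t/\sqrt{mn}$.
2. If $U^0\notin K$, use $\beta_t$ and $U^0$.
3. If $U^0\in K_-$, use $\beta^0$ and $U^0$ with probability $1-\varepsilon$. With probability $\varepsilon$, use $\beta_t$ and $U^0+V$, where $V\sim\pi_0$.

Reveal $U^0$ and the auxiliary draws to the statistician. Their law does not depend on $t$. Given them and the predictors, the natural parameters are $\eta^0_{ij}+t^TC_{ij}/\sqrt{mn}$ with bounded vectors $C_{ij}$. These equal $B_{ij}-\Gamma(U_i^0)^TA_{ij}$ in case 1, $B_{ij}$ in case 2, and $0$ or $B_{ij}$ in case 3.

Both $b''$ and $|b'''|$ are at most $C\zeta(U_i^0)$ near $\eta_{ij}^0$. Thus, under $\mathbb Q_0$,

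$$
\log\frac{d\mathbb Q_t}{d\mathbb Q_0}=\frac{t^T}{\sqrt{mn}}\sum_{i,j}C_{ij}\{Y_{ij}-b'(\eta^0_{ij})\}-\frac1{2mn}\sum_{i,j}b''(\eta^0_{ij})(t^TC_{ij})^2+o_p(1).
$$

We have $\int\zeta^2dG<\infty$ and $\varepsilon\to0$. The law of large numbers and Lyapunov's theorem therefore show that $(\mathbb Q_t)$ is locally asymptotically normal, with information

$$
J_R=\int_{K\setminus K_-}\Psi\,dG+\int_{K^c}\Omega_{BB}\,dG .
$$

By (A3) and dominated convergence, $J_R\to\mathcal I_\kappa$ as $R\to\infty$.

### S.7.3 Imitation by a Genuine Model

Fix $t$. We construct a law $\mathbb P_t\in\mathcal N(|t|)$ in which every group has parameter $\beta_t$. In cases 1 and 2 it agrees with $\mathbb Q_t$. It remains to specify the law of $V=U-U^0$ given the predictors and $U^0=u\in K_-$.

Let $p_t$ be the mass function of $Y$ at $(\beta_t,u)$, with expectation $E_t$. Put

$$
q=(1-\varepsilon)(p_0/p_t-1),
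$$

so that $E_tq=0$. We have $|\log(p_0/p_t)|\le C(n+|y|_1)/\sqrt{mn}$. Let $\mathcal D$ be the set from Lemma 3 at parameter $\beta_t$. For $\alpha=C\sqrt{n/m}$ with $C$ large enough,

$$
|q|\le\alpha\ \text{ on }\mathcal D\qquad\text{and}\qquad E_tq^4\le C\alpha^4 .
$$

On $\mathcal D$ the exponents $\tau v_l^TS$ are bounded, so the values of $T$ are $c\tau\delta$-separated. Apply Result A to $q/\alpha$, viewed as a function of $T$. This gives a polynomial $\Pi(T)=\sum_{|a|_1\le k'}c_aT^a$ such that $|\Pi|\le2$ on $[1-\sigma,1]^{d_R}$ and

$$
|\Pi(T)-q/\alpha|\le\frac{C\sigma}{\tau\delta k'}\le Cne^{-(\kappa''-\kappa')n}\quad\text{on }\mathcal D .
$$

Off $\mathcal D$, use the fourth moment bound, the Cauchy–Schwarz inequality and Lemma 3. Uniformly in $u\in K_-$, we obtain

$$
\mathbb E\,E_t\{\alpha\Pi(T)-q\}^2\le\alpha^2e^{-cn}. \tag{S.17}
$$

To bound the $c_a$, expand $\Pi$ in products of Chebyshev polynomials scaled to the cube. The coefficients of this expansion are at most $2^{d_R+1}$. A scaled Chebyshev polynomial of degree $j$ has monomial coefficients with absolute sum at most $(10/\sigma)^j$. Hence

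$$
\sum_a|c_a|\le2^{d_R+1}(k'+1)^{d_R}(10k')^{k'}=m^{o(1)}.
$$

Write $\Delta_v$ for the point mass at $v$, and define the signed measure

$$
\nu=\alpha\sum_ac_a\,E_t(T^a)\,(\Delta_{V_a}-\Delta_0).
$$

It has total mass zero and total variation at most $m^{-1/2+o(1)}$. Each atom of $\varepsilon\pi_0$ has mass $m^{-1/4-o(1)}$, so $\varepsilon\pi_0+\nu\ge0$. Under $\mathbb P_t$, give $V$ the law

$$
(1-\varepsilon)\Delta_0+\varepsilon\pi_0+\nu .
$$

This is a probability distribution with $P(V\ne0)\le2\varepsilon$. Thus $\mathbb P_t\in\mathcal N(|t|)$ for large $n$.

The mass function of $Y$ at $(\beta_t,u+V_a)$ is $T^ap_t/E_t(T^a)$. Let $p^{\mathbb P}$ and $p^{\mathbb Q}$ be the conditional mass functions of $Y$ under $\mathbb P_t$ and $\mathbb Q_t$. The $\varepsilon\pi_0$ components cancel, leaving

$$
p^{\mathbb P}-p^{\mathbb Q}=p_t\big[\{\alpha\Pi(T)-q\}-E_t\{\alpha\Pi(T)-q\}\big].
$$

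Also $p^{\mathbb P}\ge p_t/2$. Therefore

$$
\sum_y\Big(\sqrt{p^{\mathbb P}}-\sqrt{p^{\mathbb Q}}\Big)^2\le\sum_y\frac{(p^{\mathbb P}-p^{\mathbb Q})^2}{p^{\mathbb P}}\le2E_t\{\alpha\Pi(T)-q\}^2 .
$$

Squared Hellinger distance is subadditive over independent groups. By (S.17), its value for the laws of the observed data under $\mathbb P_t$ and $\mathbb Q_t$ is at most $2m\alpha^2e^{-cn}\le Cne^{-cn}$. So the total variation distance between these laws tends to zero.

If $K_-$ is empty, we simply take $\mathbb P_t=\mathbb Q_t$.

### S.7.4 Completion of the Proof

Add to $\mathbb Q_t$ an independent $N(t,RI)$ observation. The information becomes $J_R+R^{-1}I$, which is non-singular. Apply Result C to $\check t=\sqrt{mn}(\check\beta-\beta^0)$.

The loss is bounded and only finitely many $t$ are involved at a time. By Section S.7.3 we may therefore replace $\mathbb Q_t$ by $\mathbb P_t$. This gives

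$$
\lim_{L\to\infty}\liminf_{n\to\infty}\sup_{\mathcal N(L)}E\,\mathcal L\{\sqrt{mn}(\check\beta-\beta)\}\ge\int\mathcal L\,dN\big(0,(J_R+R^{-1}I)^{-1}\big).
$$

Now let $R\to\infty$. If $\mathcal I_\kappa\ne0$, the Normal laws converge in total variation to $N(0,\mathcal I_\kappa^{-1})$. If $\mathcal I_\kappa=0$, take $\mathcal L(z)=I(|z|>a)$, for which the right-hand side tends to one. ∎
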